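# Sharp binding threshold for $N$-spin bound states in the long-range spin-$\frac12$ XXZ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum simulators now realize XXZ chains with couplings $r^{-\alpha}$, whose bound states have been studied for two and three flipped spins. Here we treat an arbitrarily large number $N$ of flipped spins, with complete proofs. For $1<\alpha<2$, no fixed number of spins binds at zero momentum when the anisotropy $\Delta$ is close to the isotropic value 1. Binding is instead collective: $N$ spins become stable against every break-up channel once $\Delta-1$ exceeds $[\kappa/2\zeta(\alpha)+o(1)]N^{1-\alpha}$. The constant $\kappa$ is sharp and solves a classical nonlocal variational problem. The chain therefore has arbitrarily large bound clusters in which no smaller group is bound. For every $\alpha>1$ and $\Delta>1$, all sufficiently large clusters are bound at every momentum. Finally, for $1<\alpha<2$, we bound the number of spins lost by an initially sharp domain, uniformly in time and in the size of the domain.

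## I. Introduction

Bound states of flipped spins, or magnons, are a basic consequence of interactions in a ferromagnet. In the nearest-neighbor XXZ chain they are known exactly, for any number of magnons, from the Bethe ansatz and the theory of droplet states [1,2]. Bound pairs have been observed with cold atoms [3].

Power-law couplings remove the exact solution. Macrì, Lepori, Pagano, Lewenstein and Barbiero [4] solved the two-spin problem numerically. At strong anisotropy they found a bound pair for $\alpha>1$, which merges with the continuum for $\alpha\le1$. Such pairs were then observed with trapped ions [5] and studied with molecules [6]. The numerics of Ref. [5] also indicate that a minimal anisotropy is needed at $\alpha=1.4$. For three magnons, field theory and numerics predict an Efimov effect [7,8], and Ref. [8] lists four or more magnons as a direction for future work.

For short-range ferromagnets, Ivanov and Kosevich [9] described many-magnon bound states as classical "magnon drops", which in three dimensions require a minimal number of magnons. We show that this picture becomes exact in the long-range chain. For bosons with mean-field interactions, the energy needed to remove one particle is known rigorously [10]. Those results do not apply here, because the hard-core constraint stays strong and a droplet has density of order one.

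In Section II we introduce the model, and in Section III we state the results on its $N$-spin spectrum. Section IV locates the binding threshold, using block estimates inspired by hydrodynamic limits [11]. Section V proves stability against break-up. It combines an insertion argument with a localized form of the double-commutator method [12]. Section VI treats the dynamics of a domain, and Section VII relates the results to trapped ions.

## II. The model

We consider the Hamiltonian of Ref. [4] on the infinite chain, with $\alpha>1$:
$$
H=-\sum_{x<y}J_{y-x}\Big[S_x^+S_y^-+S_x^-S_y^++2\Delta\big(S_x^zS_y^z-\tfrac14\big)\Big],\qquad J_r=r^{-\alpha}. \tag{1}
$$
An $N$-spin state is a square-summable function $\psi(X)$ of the set $X=\{x_1<\dots<x_N\}$ of up spins. We write
$$
\sigma=\alpha-1,\qquad \delta=\Delta-1,\qquad \zeta=\zeta(\alpha).
$$
The symbols $c,C$ denote positive constants that depend only on $\alpha$, unless stated otherwise.

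Let $n_x=S^z_x+\frac12$, and let $T_{xy}$ exchange the spins at $x$ and $y$. Define
$$
\begin{aligned}
p_r&=\sum_x(n_x-n_{x+r})^2, & a_r&=\sum_x(S_x^+S^-_{x+r}+\mathrm{H.c.}),\\
e_r&=p_r-a_r=\sum_x(1-T_{x,x+r})\ge0,\quad & c_r&=\sum_xn_xn_{x+r},
\end{aligned}\tag{2}
$$
with $e_0=0$. Let $P$, $A$, $L$ and $W$ be the sums over $r\ge1$ of $J_rp_r$, $J_ra_r$, $J_re_r$ and $2J_rc_r$. In the $N$-spin sector,
$$
H=\Delta P-A=L+\delta P=NE_1+L-\delta W,\qquad E_1=2\zeta\delta. \tag{3}
$$
Here $L$ is the isotropic Heisenberg Hamiltonian and $E_1$ is the lowest one-spin energy. The operator $D=p_1$ counts domain walls.

Since $x_j-x_i\ge j-i$ for $i<j$, an interval minimizes the Ising energy for every non-increasing summable kernel $g\ge0$:
$$
P^g:=\sum_rg_rp_r\ \ge\ P^g_N:=2\sum_rg_r\min(r,N). \tag{4}
$$
The right-hand side is concave and non-decreasing in $N$. For $g=J$ we call it $P_N$. If $\alpha<2$, then $P_N\sim2N^{1-\sigma}/[\sigma(1-\sigma)]$.

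Let $E_N$ be the bottom of the $N$-spin spectrum and let $d_N=E_N-E_{N-1}$. Placing two trial states far apart gives $E_{m+n}\le E_m+E_n$. For $\Delta>1$ we have
$$
\delta P_N\le E_N\le\Delta P_N,\qquad |d_N|\le E_1 . \tag{5}
$$
The first two bounds follow from Eq. (4) and from an interval as trial state. Subadditivity gives $d_N\le E_1$. For $d_N\ge-E_1$, use the trial state $\Psi(X)=[N^{-1}\sum_{x\notin X}|\psi(X\cup x)|^2]^{1/2}$. By the triangle inequality this does not increase $\langle L\rangle$, and removing a spin changes $P$ by at most $2\zeta$.

Let $H(Q)$ be the Hamiltonian at total momentum $Q\in[-\pi,\pi]$, and let $E_N(Q)$ be the bottom of its spectrum. The off-diagonal elements of $H$ are non-positive, so $E_N(0)=E_N$. Appendix A shows that the continuum (the essential spectrum) begins at
$$
\Sigma_N=\min_{1\le m<N}(E_m+E_{N-m}) \tag{6}
$$
for $Q=0$, and no lower for other $Q$. We say that **$N$ spins are bound** if $\gamma_N:=\Sigma_N-E_N>0$. In that case $E_N$ is an isolated eigenvalue of $H(0)$.

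Finally, define
$$
\Delta_N=1+\inf_\psi\frac{\langle L\rangle}{\langle W\rangle}. \tag{7}
$$
By Eq. (3), the total binding energy $B_N=NE_1-E_N$ is positive exactly when $\Delta>\Delta_N$. Since $B_N$ is non-decreasing in $N$, no group of at most $N$ spins is bound for $\Delta\le\Delta_N$. We assume $\Delta>1$ from now on.

## III. $N$-spin excitation spectrum

Let $1<\alpha<2$. For $p=\sin^2\phi$ and $q=\sin^2\phi'$, with angles in $[0,\pi/2]$, set
$$
F(p,q)=\sin^2(\phi-\phi')=\big(\sqrt{p(1-q)}-\sqrt{q(1-p)}\big)^2 .
$$
This is the expectation of $1-T_{xy}$ in two coherent spins with up probabilities $p,q$ and equal phases. The classical exchange energy of an integrable profile $\rho:\mathbb R\to[0,1]$ is
$$
\mathcal L(\rho)=\iint_{t<t'}\frac{F(\rho(t),\rho(t'))}{(t'-t)^\alpha}\,dt\,dt'. \tag{8}
$$
We define
$$
\kappa=\inf_{\rho\ne0}\frac{\mathcal L(\rho)\,(\int\rho)^\sigma}{\int\rho^2},\qquad
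\beta(\lambda)=\sup_{\int\rho\le1}\Big[\int\rho^2-\frac{\mathcal L(\rho)}\lambda\Big]. \tag{9}
$$
We show below that $0<\kappa<\infty$. The first quotient is dilation invariant, so $\beta(\lambda)=0$ exactly for $\lambda\le\kappa$. Since $\beta$ is convex in $1/\lambda$, it is continuous, and it increases strictly for $\lambda\ge\kappa$. Its limit is $\beta(\infty)=1$.

**Theorem 1.** *Let $1<\alpha<2$.*

*(a) For all $N\ge2$ one has $c\le N^{\alpha-1}(\Delta_N-1)\le C$. Moreover,*
$$
\lim_{N\to\infty}N^{\alpha-1}(\Delta_N-1)=\frac{\kappa}{2\zeta(\alpha)} . \tag{10}
$$

*(b) Let $N\to\infty$, with $\Delta$ allowed to vary so that $E_1N^\sigma\to\lambda\in(0,\infty]$. Then*
$$
\frac{E_N}{NE_1}\to1-\beta(\lambda). \tag{11}
$$

*(c) In the same limit, if $\lambda<\kappa$, then eventually no group of at most $N$ spins is bound. If $\lambda>\kappa$, then eventually the $N$ spins are bound, and*
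$$
\liminf\frac{\gamma_N}{E_1}\ge\beta(\lambda)>0 . \tag{12}
$$

**Theorem 2.** *Fix any $\alpha>1$ and $\Delta>1$. As $N\to\infty$,*
$$
E_N=\Delta P_N+O(1),\qquad \liminf\gamma_N\ge E_1,\qquad \max_QE_N(Q)-E_N=O(P_N/N)\to0 .
$$
*Hence, for all large $N$, there is a bound state below the continuum at every momentum.*

Equation (12) does not follow from Eq. (11), because the gap is smaller than the total energy by a factor of order $N$.

Theorem 1 gives bound clusters of Borromean type and of unbounded size. Let $N_*$ be the smallest $N$ with $\Delta>\Delta_N$. Then $\Sigma_{N_*}=N_*E_1>E_{N_*}$, so $N_*$ spins are bound although no smaller group is. By Eq. (10),
$$
N_*\sim\Big[\frac{\kappa}{2\zeta(\alpha)(\Delta-1)}\Big]^{1/(\alpha-1)}\qquad(\Delta\to1^+).
$$

The constant satisfies the explicit bounds
$$
\frac{(2\pi)^\alpha\,\Gamma(2-\alpha)}{(\alpha-1)\,\Gamma(1-\alpha/2)^2}\le\kappa\le\frac2{(\alpha-1)(2-\alpha)} . \tag{13}
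$$
In particular, $\kappa/2\zeta\to1$ as $\alpha\to1^+$. The upper bound comes from $\rho=1_{[0,1]}$. For the lower bound, put $f=\sqrt\rho$. Hölder's inequality and $\rho\le1$ give $\int\rho^2\le(\int\rho)^\sigma\|f\|^2_{2/(1-\sigma)}$. Since $F\ge(\sqrt p-\sqrt q)^2$,
$$
\mathcal L(\rho)\ge\frac2\sigma\Gamma(1-\sigma)\cos\frac{\pi\sigma}2\,\langle f,|i\partial|^\sigma f\rangle .
$$
Equation (13) then follows from the reflection formula and Lieb's sharp Sobolev inequality [13],
$$
\langle f,|i\partial|^\sigma f\rangle\ge(2\pi)^\sigma\frac{\Gamma(\frac{1+\sigma}2)}{\Gamma(\frac{1-\sigma}2)}\|f\|^2_{2/(1-\sigma)} .
$$

The range $\alpha<2$ in Theorem 1 is optimal. For $\alpha\ge2$ the dispersion $2\sum_rJ_r(1-\cos qr)$ is at most $C|q|$. Take the two-spin relative wave function at $Q=0$ with Fourier transform $1_{|q|<1}/(|q|+t)$. As $t\to0$, it has $\langle L\rangle\le C\ln(1/t)$ and $\langle W\rangle\ge c\ln^2(1/t)$. Thus $\Delta_N=1$ for all $N\ge2$.

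## IV. Binding threshold

In this section $1<\alpha<2$. We use two properties of $F$:
$$
(p-q)^2\le F(p,q)\le|p-q|,\qquad F\text{ is jointly convex}. \tag{14}
$$
The first follows from $|p-q|=|\sin(\phi-\phi')|\sin(\phi+\phi')$. The second follows from the Hessian,
$$
F_{pp}=\frac{2\sin2\phi'}{\sin^32\phi},\qquad F_{qq}=\frac{2\sin2\phi}{\sin^32\phi'},\qquad F_{pq}=-\frac{2\cos(2\phi-2\phi')}{\sin2\phi\,\sin2\phi'} .
$$

### A. Block estimates

Let $\psi$ be a normalized $N$-spin state. Divide the chain into blocks $b$ of $\ell\ge2$ sites, with a uniformly random offset. Let $n_b$ be the number of up spins in $b$, and let $\rho(t)$ be the step function equal to $\rho_b=n_b/\ell$ on $b$. The symbol $\mathbb E$ averages over the offset and over $X$ with probability $|\psi(X)|^2$.

The weights $\nu_r=2(\ell-r)/[\ell(\ell-1)]\le2/\ell$, for $1\le r<\ell$, sum to one. Counting pairs that share a block gives
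$$
U:=\sum_r\nu_r\langle c_r\rangle=\mathbb E\sum_b\frac{n_b(n_b-1)}{\ell-1}. \tag{15}
$$

**Averaging the interaction.** The exchange $T=T_{x+r,x+r'}$ conjugates $n_xn_{x+r}$ to $n_xn_{x+r'}$. Hence
$$
\|n_xn_{x+r}\psi\|\le\|n_xn_{x+r'}\psi\|+\|(1-T)\psi\| .
$$
Taking the $\ell^2$ norm in $x$ gives
$$
\big|\langle c_r\rangle^{1/2}-\langle c_{r'}\rangle^{1/2}\big|\le\big(2\langle e_{|r-r'|}\rangle\big)^{1/2}, \tag{16}
$$
and the same proof applies with $p$ in place of $c$. The coefficient of $e_k$ in $\sum_{r,r'}J_r\nu_{r'}e_{|r-r'|}$ is at most $J_k+(2\zeta/\ell)1_{k<\ell}\le C\ell^\sigma J_k$. Therefore, for $0<\varepsilon\le1$,
$$
\langle W\rangle\le2\zeta(1+\varepsilon)U+C\varepsilon^{-1}\ell^\sigma\langle L\rangle. \tag{17}
$$

**Dilute blocks.** For $0<\eta\le1$, let $U_\eta$ be the part of Eq. (15) from blocks with $\rho_b\le\eta$. We claim that
$$
U_\eta\le C\eta^{1-\sigma}N^\sigma\langle L\rangle . \tag{18}
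$$
Fix the offset and a set $Z$ of $N-1$ sites. For $x\notin Z$ put $f(x)=\psi(Z\cup x)$, and define
$$
\mathcal D(f)=\sum_{x<y;\ x,y\notin Z}J_{y-x}|f(x)-f(y)|^2,\qquad
V(x)=\frac{|Z\cap b|}{\ell-1}\,1_{|Z\cap b|+1\le\eta\ell}\quad(x\in b).
$$
The sum of $\mathcal D(f)$ over $Z$ is $\langle L\rangle$. The sum of $\sum_xV|f|^2$ over $Z$, averaged over offsets, is $U_\eta$. Also $V\le\eta$ and $\sum_xV\le2N$.

For an interval $I$ of length $r\ge2N$, let $f_I$ be the mean of $f$ on $I\setminus Z$, and let $\mathcal D_I$ be the part of $\mathcal D$ inside $I$. Since $|I\setminus Z|\ge r/2$, the formula for the variance as a sum over pairs gives
$$
\sum_{I\setminus Z}|f-f_I|^2\le2r^\sigma\mathcal D_I(f).
$$
For nested intervals $I_j\supset I$ of lengths $2^jr$, this implies $|f_{I_j}-f_{I_{j+1}}|^2\le C(2^jr)^{\sigma-1}\mathcal D(f)$. We have $f_{I_j}\to0$ and $\sigma<1$, so summing the differences gives $|f_I|^2\le Cr^{\sigma-1}\mathcal D(f)$. Partitioning the chain into intervals of length $r$, we obtain
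$$
\sum_xV|f|^2\le C(\eta r^\sigma+Nr^{\sigma-1})\mathcal D(f).
$$
The choice $r=\lceil2N/\eta\rceil$ proves Eq. (18). Taking $\eta=1$, and then $\ell=2$ in Eq. (17), gives
$$
U\le CN^\sigma\langle L\rangle,\qquad W\le CN^\sigma L . \tag{19}
$$
In particular, $\Delta_N-1\ge cN^{-\sigma}$.

**Two blocks.** For $b\neq b'$, let $L_{bb'}=\sum_{x\in b,y\in b'}(1-T_{xy})$. In terms of total block spins,
$$
L_{bb'}=n_b(\ell-n_{b'})+n_{b'}(\ell-n_b)-(S_b^+S_{b'}^-+\mathrm{H.c.}).
$$
On the subspace with occupations $(n,n')$, the norm of $S_b^+S^-_{b'}$ is at most $[(n+1)(\ell-n)n'(\ell-n'+1)]^{1/2}$. Apply $2uv\le u^2+v^2$ to the norms of the components of $\psi$ in these subspaces. The hopping term is then bounded by $2\ell^2\big[\sqrt{\rho_b(1-\rho_b)\rho_{b'}(1-\rho_{b'})}+\sqrt{3/\ell}\,\big]$, so
$$
L_{bb'}\ge\ell^2\big[F(\rho_b,\rho_{b'})-4\ell^{-1/2}\big]. \tag{20}
$$
The operator $L_{bb'}$ is non-negative and conserves $\rho_b+\rho_{b'}$. We may therefore multiply the right-hand side by any indicator function of $\rho_b+\rho_{b'}$.

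### B. Lower bound on the energy

To exclude arbitrarily weak binding, all errors must be small relative to $\langle L\rangle$. Fix a small $\varepsilon>0$. Choose $\eta$ so that $U_\eta\le\varepsilon N^\sigma\langle L\rangle$, and set
$$
\ell=\lceil N^{2/3}\rceil,\qquad h_0=N^{3/4},\qquad R=N/\ln N .
$$
All $o(\cdot)$ terms below refer to $N\to\infty$ and are uniform in $\psi$.

Write $\rho=\sin^2\phi$ and define the truncated profile $\hat\rho=\sin^2[(\phi-\varepsilon\eta)_+]$. Truncation does not increase $F$. Where $\rho>\eta$ we have $\hat\rho\ge\rho-\varepsilon\eta\ge(1-\varepsilon)\rho$. By Eqs. (15) and (19),
$$
U\le\mathbb E\int\hat\rho^{\,2}+C\varepsilon N^\sigma\langle L\rangle . \tag{21}
$$

Let $\eta_0=\sin^2(\varepsilon\eta)$, and let $\mu$ be the total length of the blocks with $\rho_b>\eta_0/2$. Then $\int\hat\rho\le\mu$. For large $N$ we also have $\mathbb E\mu\le C_\varepsilon U\le C'_\varepsilon N^\sigma\langle L\rangle$.

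Number the blocks consecutively. All couplings between $b$ and $b'$ are at least $[(|b-b'|+1)\ell]^{-\alpha}$. Apply Eq. (20), with this coefficient, to the pairs with $\rho_b+\rho_{b'}>\eta_0$. On every other pair $\hat\rho$ vanishes. The total error is at most $C\ell^{-\sigma-1/2}\mathbb E\mu=o(1)\langle L\rangle$. Let $\mathcal L_>$ be the part of Eq. (8) with $t'-t\ge h_0$. Since $h_0/\ell\to\infty$,
$$
\mathbb E\,\mathcal L_>(\hat\rho)\le(1+o(1))\langle L\rangle . \tag{22}
$$

To recover the short distances, set $\tilde\rho(t)=R^{-1}\int_0^R\hat\rho(t+s)\,ds$. Convexity gives $\mathcal L_>(\tilde\rho)\le\mathcal L_>(\hat\rho)$. Also $\|\tilde\rho-\tilde\rho(\cdot+h)\|_1\le2h\mu/R$. By Eq. (14),
$$
\mathcal L(\tilde\rho)\le\mathcal L_>(\hat\rho)+Ch_0^{1-\sigma}\mu/R
$$
and
$$
\int\hat\rho^{\,2}-\int\tilde\rho^{\,2}=\int_0^R\Big(1-\frac hR\Big)\|\hat\rho-\hat\rho(\cdot+h)\|_2^2\,\frac{dh}R\le\frac{2h_0\mu}R+R^\sigma\mathcal L_>(\hat\rho).
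$$
Here $h_0^{1-\sigma}/R=o(N^{-\sigma})$. Combining these bounds with Eqs. (17), (19), (21) and (22) gives
$$
\mathbb E\,\mathcal L(\tilde\rho)\le(1+o(1))\langle L\rangle,\qquad
\langle W\rangle\le2\zeta\,\mathbb E\int\tilde\rho^{\,2}+(C\varepsilon+o(1))N^\sigma\langle L\rangle .
$$

Suppose that $E_1N^\sigma\to\lambda<\infty$, and take $\varepsilon$ small. For large $N$,
$$
\langle\delta W-L\rangle\le\mathbb E\Big[E_1\int\tilde\rho^{\,2}-(1-C\varepsilon\lambda)\mathcal L(\tilde\rho)\Big].
$$
Since $\int\tilde\rho\le N$, rescaling lengths by $N$ yields
$$
B_N\le NE_1\,\beta\Big(\frac{E_1N^\sigma}{1-C\varepsilon\lambda}\Big). \tag{23}
$$
If $\lambda<\kappa$, the right-hand side is exactly zero for small $\varepsilon$ and large $N$.

### C. Upper bound on the energy

Take a profile with $\int\rho\le1$ and $\mathcal L(\rho)<\infty$. Let $\rho_x$ be its mean on $[x/N,(x+1)/N]$, and consider the state
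$$
\bigotimes_x\big(\sqrt{\rho_x}\,|{\uparrow}\rangle+\sqrt{1-\rho_x}\,|{\downarrow}\rangle\big). \tag{24}
$$
It has $\langle L\rangle=\sum_{x<y}J_{y-x}F(\rho_x,\rho_y)$. For $t,t'$ in the cells $x<y$, the kernel $N^\alpha J_{y-x}$ is at most $2^\alpha|t-t'|^{-\alpha}$ and tends to $|t-t'|^{-\alpha}$. Convexity of $F$ and dominated convergence give $\limsup N^{\sigma-1}\langle L\rangle\le\mathcal L(\rho)$. Convergence of the cell averages in $L^2$ gives $\langle W\rangle/N\to2\zeta\int\rho^2$.

The number of up spins has mean and variance at most $N$. By Eq. (5), $0\le B_M-B_{M-1}\le2E_1$ for every $M$. Hence $\langle\delta W-L\rangle\le B_N+2E_1\sqrt N$. Optimizing over $\rho$ gives $\liminf B_N/(NE_1)\ge\beta(\lambda)$.

Together with Eq. (23), this proves Theorem 1(a), the first statement of (c), and Eq. (11) for finite $\lambda$. For $\lambda=\infty$, Eq. (11) follows from $0\le E_N\le\Delta P_N$.

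## V. Stability against break-up

The natural width of a domain wall is
$$
w=(\Delta/\delta)^{1/\sigma}>1,\qquad\text{so that}\qquad E_1=2\zeta\Delta w^{-\sigma}.
$$

### A. Domain walls control the hopping

**Lemma 1.** *For every non-increasing summable $g\ge0$,*
$$
\sum_rg_ra_r\le22\Big(\sum_rg_r\Big)D . \tag{25}
$$

*Proof.* Split an interval $I$ of $2k$ sites into $k$ adjacent pairs. Let $q_j$ project onto the antiparallel configurations of pair $j$, and let $s_j$ be its total spin. Then $\sum_jq_j\le D_I$, the number of walls inside $I$.

A single spin flip changes $q_j$, so $s^x_j=u_j+u_j^\dagger$ with $u_j=s_j^xq_j$. These operators satisfy $u_j^\dagger u_j\le q_j$ and act on different pairs. For $u=\sum_ju_j$ we get $u^\dagger u\le kD_I$ and $uu^\dagger\le u^\dagger u+k$. Thus $(S_I^x)^2\le4kD_I+2k$, and likewise for $S_I^y$. It follows that
$$
A_I:=\sum_{x\ne y\in I}S_x^+S_y^-=(S_I^x)^2+(S_I^y)^2-k\le8kD_I+3k .
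$$
Both $A_I$ and $D_I$ annihilate the two polarized states of $I$, and $D_I\ge1$ on their complement. Hence $A_I\le11kD_I$.

It suffices to prove Eq. (25) for $\psi\ge0$, where every hopping term has non-negative expectation. Sum over the translates of $I$. A pair at distance $r\le k$ lies in at least $k$ of them, and a wall lies in at most $2k$. This gives $\sum_{r\le k}\langle a_r\rangle\le22k\langle D\rangle$. Multiply by $g_k-g_{k+1}$ and sum over $k$. ∎

For an integer $R\ge2$, split $J=J^s+J^l$ with $J^l_r=\min(J_r,R^{-\alpha})$. Both kernels are non-increasing. Superscripts $s,l$ denote quantities built from them. Lemma 1 gives $A^l\le CR^{-\sigma}D$, while $H^s\ge\delta D/2$.

Choose $R=\lceil K_0w\rceil$, with $K_0\ge2$ depending only on $\alpha$ and so large that $A^l\le H^s/2$. Then
$$
H\ge\Delta P_N-\Delta P_N^s+\tfrac12H^s+\Delta(P^l-P_N^l). \tag{26}
$$
The last two terms are non-negative, and $P_N^s\le2\sum_{r<R}r^{-\sigma}$ uniformly in $N$.

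For $\alpha<2$ this gives $E_N\ge\Delta P_N-C\Delta w^{1-\sigma}$. Moreover, every normalized state with $\langle H\rangle\le\Delta P_N$ obeys
$$
\langle D\rangle\le Cw,\qquad\sum_{r\le w}J_r\langle e_r\rangle\le C\Delta w^{1-\sigma},\qquad\langle P^l-P^l_N\rangle\le Cw^{1-\sigma}. \tag{27}
$$
For $\alpha\ge2$ the same quantities are bounded by constants depending only on $\alpha$ and $\Delta$. There is always a minimizing sequence with $\langle H\rangle\le\Delta P_N$, since an interval has exactly this energy.

### B. Inserting spins

Let $\psi$ be a normalized $n$-spin state. For each site $x$, project onto $n_x=1$, shift all sites to the right of $x$ by $m$, and fill the $m$ new sites with up spins. The resulting vectors $\Phi_x$ satisfy $\sum_x\|\Phi_x\|^2=n$.

Each bond operator $1-T_{yz}+\delta(n_y-n_z)^2$ is non-negative, and distances between old sites do not decrease. Old bonds therefore contribute at most $\sum_x\langle n_xHn_x\rangle=n\langle H\rangle+\langle A\rangle$. Bonds between new sites contribute zero. A bond between a new site and an old site $y$ contributes its coupling times $\Delta\langle n_x(1-n_y)\rangle$. With $J^{(m)}_r=\sum_{j=0}^{m-1}J_{r+j}$, we obtain
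$$
nE_{n+m}\le n\langle H\rangle+\langle A\rangle+\Delta\sum_rJ_r^{(m)}\langle p_r\rangle . \tag{28}
$$

Now write $\Delta p_r=(e_r+\delta p_r)+a_r$. For the first part use $J_r^{(m)}\le mJ_r$. For the second use Lemma 1 and $\sum_rJ_r^{(m)}=P_m/2$. Along a minimizing sequence, Eq. (27) gives, for $\alpha<2$,
$$
E_{n+m}-E_n\le\frac{mE_n+CwP_m}n\le C\Delta m^{1-\sigma}\Big[\Big(\frac mn\Big)^\sigma+\frac wn\Big]. \tag{29}
$$

For wide walls this is too weak to control the addition of a single spin. We also need to know that $d_N$ cannot increase quickly. The following lemma is proved in Appendix B.

**Lemma 2.** *Let $1<\alpha<2$ and $\lambda_1>\kappa$. There are $w_0$ and $C_1$ such that, whenever $w\ge w_0$ and $E_1N^\sigma\ge\lambda_1$,*
$$
d_{N+1}-d_N\le C_1E_1/w . \tag{30}
$$

### C. Proof of Eq. (12)

We may pass to subsequences throughout. Since $E_1N^\sigma=2\zeta\Delta(N/w)^\sigma$, the ratio $N/w$ has a finite positive limit if $\lambda<\infty$. It diverges if $\lambda=\infty$, because $w$ is bounded when $\Delta\ge2$.

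We first show that, along every sequence with $\lambda>\kappa$,
$$
\limsup\frac{d_N}{E_1}\le1-\beta(\lambda). \tag{31}
$$
Let $k=\lceil tw\rceil$ with $t>0$ small. If $w$ is bounded, we may assume $k=1$. If $w\to\infty$, Lemma 2 applies between $N-k$ and $N$, with $\lambda_1$ independent of $t$. In both cases
$$
\frac{d_N}{E_1}\le\frac{E_N-E_{N-k}}{kE_1}+C_1t+o(1).
$$
For $\lambda<\infty$, $k$ is of order $N$. Equation (11) and the monotonicity of $\beta$ then bound the fraction on the right by $1-\beta(\lambda)+o(1)$. For $\lambda=\infty$, Eq. (29) bounds it by $o(1)$. Letting $t\to0$ proves Eq. (31).

Let $m\le N/2$ attain the minimum in Eq. (6), and suppose that $m/N\to s>0$. For $\lambda<\infty$,
$$
\frac{\gamma_N}{NE_1}\to\beta(\lambda)-s\beta(s^\sigma\lambda)-(1-s)\beta((1-s)^\sigma\lambda)>0 .
$$
For $\lambda=\infty$, Eq. (26) gives
$$
\gamma_N\ge\Delta(P_m+P_{N-m}-P_N)-C\Delta w^{1-\sigma}\ge c_s\Delta N^{1-\sigma}
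$$
with $c_s>0$. Both contradict $\gamma_N\le E_1-d_N\le2E_1\le 4\zeta\Delta$. Hence $m/N\to0$. Applying Eq. (31) to the largest $d_j$ with $N-m<j\le N$ gives
$$
E_N-E_{N-m}\le mE_1[1-\beta(\lambda)+o(1)]. \tag{32}
$$

If $\lambda<\infty$, then $\delta m^\sigma\to0$, so $E_m=mE_1$ by Eq. (19). Equation (32) now proves Eq. (12).

If $\lambda=\infty$, we use
$$
E_m\ge c\min(mE_1,\Delta m^{1-\sigma}).
$$
For $\Delta\ge2$ this follows from $E_m\ge\delta P_m$. For $\Delta\le2$ it follows from $2\zeta m=P+W\le P+Cm^\sigma L$. Apply Eq. (32) when $m\le w$, and Eq. (29) when $m>w$. In both cases $E_N-E_{N-m}\le o(1)E_m$. Since $E_m\ge\delta P_1=E_1$, we get $\gamma_N\ge(1-o(1))E_1$. This completes the proof of Theorem 1. ∎

### D. Proof of Theorem 2

Constants may now depend on $\Delta$. The energy estimate follows from Eqs. (5) and (26). For $\alpha<2$, the gap estimate is Eq. (12) with $\lambda=\infty$.

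For $\alpha\ge2$ we use Eq. (28) with $m\le n$. We have $\langle A\rangle\le C$ by Lemma 1. Since $p_r\le\min(rD,2n)$, we also have $\langle p_r\rangle\le C\min(r,n)$.

- If $\alpha>2$, the bound $J_r^{(m)}\le Cr^{-\sigma}$ gives $E_{n+m}-E_n\le o(1)$, uniformly in $m$.
- If $\alpha=2$, the bound $J_r^{(m)}\le\min(2/r,m/r^2)$ gives $E_{n+m}-E_n\le C\sqrt{m/n}$. In this case $E_m\ge\delta P_m\to\infty$ as $m\to\infty$.

Together with $E_m\ge E_1$, these bounds give $\liminf\gamma_N\ge E_1$.

Finally, let $\psi\ge0$ be the ground state of $H(0)$. Our operator inequalities are translation invariant and norm continuous in $Q$, so they hold at each fixed momentum. The trial state $e^{iQ\sum_jx_j/N}\psi$ and Lemma 1 give
$$
E_N(Q)-E_N\le\sum_rJ_r\Big(1-\cos\frac{Qr}N\Big)\langle a_r\rangle\le\pi\sum_rJ_r\min\Big(1,\frac rN\Big)\langle a_r\rangle\le C\frac{P_N}N .\qquad∎
$$

## VI. Many-spin dynamics

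Equation (26) also controls a quench from a product state.

**Theorem 3.** *Let $1<\alpha<2$ and $\Delta>1$. Start from $N$ adjacent up spins. At every time, $\langle D\rangle\le Cw$. Moreover, for every integer $k\ge1$, a measurement in the $z$ basis finds all but at most $2k$ up spins within some interval of $N$ sites, with probability at least*
$$
1-C(w/k)^{2-\alpha}.
$$
*The constant depends only on $\alpha$.*

*Proof.* The conserved energy is $\Delta P_N$, so Eq. (27) holds at all times. By enlarging $C$ we may assume $k\ge2R$.

Consider a configuration with no such interval. Then $N>2k$ and $x_{N-k}-x_{k+1}\ge N$. The non-decreasing sequence $y_i=x_i-i$ therefore satisfies $y_{N-k}-y_{k+1}>2k$.

For $d\le k$, each residue class of indices modulo $d$ contains an index at most $k$ and an index larger than $N-k$. Hence $\sum_i\min(y_{i+d}-y_i,k)\ge dk$. For $k/2\le d\le k$ and $u\ge0$ we also have $J^l_d-J^l_{d+u}\ge\alpha(2k)^{-\alpha-1}\min(u,k)$. Keeping only these values of $d=j-i$ in a sum of non-negative terms gives
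$$
P^l(X)-P_N^l=2\sum_{i<j}\big(J^l_{j-i}-J^l_{x_j-x_i}\big)\ge ck^{2-\alpha}.
$$
Markov's inequality and Eq. (27) finish the proof. ∎

The number of lost spins is thus of order $w$, however large the domain and however long the evolution. This holds even for $1<\Delta\le\Delta_2$, where a pair at zero momentum is unbound.

## VII. Trapped-ion implementation

The experiment of Ref. [5] realizes Eq. (1) at $\alpha=1.4$, up to a constant and a negative overall factor. The sign does not affect $z$-basis probabilities after a quench from a spin configuration, since $H$ is real. The initial state and the measurements in Theorem 3 are of the kind already used there.

At this exponent, Eqs. (10) and (13) give $\Delta_N-1\sim aN^{-0.4}$ with $0.87<a<1.35$. Varying the length of the initial domain would probe this decrease of the threshold. The formula is asymptotic and refers to an infinite chain, so it is not a quantitative prediction for a few spins in a short crystal.

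## VIII. Conclusions

We determined the large-$N$ binding threshold of the long-range XXZ chain, including its constant, and proved that the resulting droplets are separated by a gap from every break-up channel. For $\alpha\ge2$, any easy-axis anisotropy binds a pair. For $1<\alpha<2$, a weak anisotropy binds only clusters above a size proportional to $(\Delta-1)^{-1/(\alpha-1)}$. This exponent diverges at $\alpha=1$, where Ref. [4] found that bound pairs disappear.

Our threshold concerns binding below the bottom of the whole continuum. At nonzero momentum the continuum edge can be higher, and pairs can bind at smaller anisotropy [5]. The momentum-resolved threshold, a closed form for $\kappa$, and the rate of convergence in Eq. (10) remain open.

## Appendix A: The edge of the continuum

We adapt the usual proof of the Hunziker–van Winter–Zhislin theorem [14]. At fixed $N$, truncating $J$ at range $r_0$ changes $H$ by an operator whose norm vanishes as $r_0\to\infty$. We may therefore assume finite range.

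At fixed $Q$, configurations are labelled by the gaps $g_m=x_{m+1}-x_m$. Put $\chi_m=(g_m/|g|)1_{g_m>3r_0}$, where $|g|$ is the Euclidean norm. A hop changes each gap by at most $2r_0$, and so changes $\chi_m$ by $O(1/|g|)$. Hence $[H(Q),\chi_m]$ and $1-\sum_m\chi_m^2$ are compact.

On the support of $\chi_m$, the quadratic form of $H(Q)$ equals that of independent groups of $m$ and $N-m$ spins. It is therefore at least $E_m+E_{N-m}$. Thus $H(Q)\ge\Sigma_N$ up to a compact operator.

Conversely, place two finitely supported approximate minimizers far apart. This shows that $H$, restricted to configurations of diameter larger than any given number, has spectral bottom at most $\Sigma_N$. Its off-diagonal elements are non-positive, so this bottom occurs at $Q=0$. The essential spectrum of $H(0)$ therefore begins at $\Sigma_N$.

## Appendix B: Proof of Lemma 2

We show that a low-energy state contains a coherent, partly tilted region of length of order $w$, and then add or remove a spin there. Constants may depend on $\lambda_1$, and $o(1)$ refers to $w\to\infty$, uniformly in $N$. For large $w$ we have $\Delta\le2$, $cw^{-\sigma}\le E_1\le Cw^{-\sigma}$ and $N\ge cw$.

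### 1. Smoothing a wall lowers the energy

There is $c_0>0$ such that, for large $w$,
$$
E_N<\min(NE_1,\Delta P_N)-c_0w^{1-\sigma}. \tag{B1}
$$
For the first entry of the minimum, use $B_N\ge B_{N_1}$ with $N_1=\lceil(\lambda_1/E_1)^{1/\sigma}\rceil$, and apply Eq. (11).

For the second, use the state (24) with densities $1,\frac23,\frac13$ on consecutive intervals of lengths $N-u,u,u$, and zero elsewhere. Its energy is
$$
\sum_{x<y}J_{y-x}\Big[F(\rho_x,\rho_y)+\delta|\rho_x-\rho_y|+2\delta\min(\rho_x,\rho_y)\big(1-\max(\rho_x,\rho_y)\big)\Big].
$$
Decomposing into level sets and using concavity gives
$$
\sum_{x<y}J_{y-x}|\rho_x-\rho_y|=\tfrac13(P_{N-u}+P_N+P_{N+u})\le P_N .
$$
We have $F\le|\rho_x-\rho_y|$ everywhere, with a deficit $2/9$ between the two short intervals. The last term of the energy involves only these $2u$ sites. The number of up spins has mean $N$ and variance at most $u$. By Eq. (5),
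$$
E_N\le\Delta P_N-\tfrac29u^2(2u)^{-\alpha}+\zeta\delta u+E_1\sqrt u .
$$
Taking $u$ to be the integer part of a small multiple of $w$ proves Eq. (B1).

### 2. Mixed blocks occupy a length of order $w$

Take a normalized $\psi$ whose energy is below the right-hand side of Eq. (B1), so that Eq. (27) holds. We will choose a large $K$, then a small $\eta$, and then a small $\theta\le1/(2K)$.

Use the blocks of Section IV with $\ell=\lfloor\theta w\rfloor$. Call a block *mixed* if $\eta\le\rho_b\le1-\eta$. Let $\mu$ now be the total length of the mixed blocks, and let $Y$ be the union of the blocks with $\rho_b>1/2$.

Split $J=J^s+J^l$ at the new scale $R=\lceil Kw\rceil$. Lemma 1 and $\langle D\rangle\le Cw$ give
$$
\langle H\rangle\ge\Delta P_N^l-CK^{-\sigma}w^{1-\sigma}+\langle L^s\rangle+\delta\langle P^s\rangle . \tag{B2}
$$

**Exchange term.** Put $v=\lceil w/K\rceil\ge2\ell$ and $g_r=J^s_{r+v}$. The mean of $g$ over two blocks is at most every coupling $J^s$ between them. Equation (20) gives $L_{bb'}\ge\ell^2\Phi_{bb'}$, where
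$$
\Phi_{bb'}=1_{1/2\le\rho_b+\rho_{b'}\le3/2}\big[F(\rho_b,\rho_{b'})-4\ell^{-1/2}\big].
$$
If neither block is mixed, then $\Phi_{bb'}=0$ unless exactly one lies in $Y$. In that case $\Phi_{bb'}\ge(1-2\eta)^2-4\ell^{-1/2}\ge1-5\eta$ for large $w$. In all cases $\Phi_{bb'}\ge-1$. By Eq. (4),
$$
\langle L^s\rangle\ge(1-5\eta)\,\mathbb EP^g_{|Y|}-4\Big(\sum_rg_r\Big)\mathbb E\mu .
$$
For every $M$ we have $P_M^s-P_v\le P^g_M\le P_M^s\le C(Kw)^{1-\sigma}$. Also $\sum_rg_r\le C(K/w)^\sigma$. Hence
$$
\langle L^s\rangle\ge\mathbb EP^s_{|Y|}-C(K^{\sigma-1}+\eta K^{1-\sigma})w^{1-\sigma}-C(K/w)^\sigma\mathbb E\mu . \tag{B3}
$$

**Anisotropy term.** Set $\bar p=\sum_r\nu_r\langle p_r\rangle$. Counting pairs as in Eq. (15) gives $\bar p\ge2\,\mathbb E\int\rho(1-\rho)$. By Eq. (27),
$$
\sum_{r<\ell}\langle e_r\rangle\le C\ell^\alpha w^{1-\sigma}\le C\theta^\sigma\ell w . \tag{B4}
$$
Equation (16) for $p$, with the triangle inequality for the weights $\nu$, then gives $|\langle p_r\rangle^{1/2}-\bar p^{1/2}|^2\le C\theta^\sigma w$ for $r<\ell$. The case $r=1$ shows that $\bar p\le Cw$. Thus $|\langle p_r\rangle-\bar p|\le C\theta^{\sigma/2}w$ for all $r<\ell$.

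We also have $\sum_{r<\ell}J_r^s=\zeta-o(1)$ and
$$
\mathbb E\big||Y|-N\big|\le\mathbb E\int\min(\rho,1-\rho)\le(1+2\eta)\frac{\bar p}2+\mathbb E\mu .
$$
Therefore
$$
\delta\langle P^s\rangle\ge E_1\mathbb E\big||Y|-N\big|-E_1\mathbb E\mu-C\big(\eta+\theta^{\sigma/2}+o(1)\big)w^{1-\sigma}. \tag{B5}
$$

Concavity and monotonicity give $P_M^s+E_1|M-N|\ge\min(P_N^s,NE_1)$ for every $M$. Moreover, $\delta P_N^s=o(w^{1-\sigma})$. Inserting Eqs. (B3) and (B5) into Eq. (B2), and comparing with Eq. (B1), we find
$$
c_0\le C\big(K^{-\sigma}+K^{\sigma-1}+\eta K^{1-\sigma}+\theta^{\sigma/2}\big)+CK^\sigma\frac{\mathbb E\mu}w+o(1).
$$
Fix $K$ large and then $\eta$ small. For every sufficiently small $\theta$ and large $w$, this gives $\mathbb E\mu\ge cw$, with $c$ independent of $\theta$.

### 3. Mixed blocks are coherent

Let $0\le\chi\le1$ be smooth, equal to one on $[\eta,1-\eta]$, and supported in $[\eta/2,1-\eta/2]$. Define $G_b=S_b^-\chi(\rho_b)$. We have
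$$
S_b^+S_b^-=n_b+n_b(\ell-n_b)-\sum_{x<y\in b}(1-T_{xy}),
$$
and the last sum commutes with $\chi(\rho_b)$. By Eq. (B4),
$$
\mathcal M:=\mathbb E\sum_b\|G_b\psi\|^2\ge\eta(1-\eta)\ell\,\mathbb E\mu-C\theta^\sigma\ell w\ge cw^2 \tag{B6}
$$
once $\theta$ is fixed small enough. In the definition of $\mathcal M$, only the offset is averaged. From here on, constants may depend on the fixed values of $\eta$ and $\theta$.

### 4. The double commutator

The vectors $G_b^\dagger\psi$ and $G_b\psi$ have $N+1$ and $N-1$ up spins. Applying the variational principle to both gives
$$
\begin{aligned}
d_{N+1}\|G_b^\dagger\psi\|^2-d_N\|G_b\psi\|^2\le{}&\mathrm{Re}\,\big\langle[G_b^\dagger,[H,G_b]]\big\rangle\\
&+\mathrm{Re}\,\big\langle(G_b^\dagger G_b+G_bG_b^\dagger)\psi,(H-E_N)\psi\big\rangle .
\end{aligned}\tag{B7}
$$
In the $N$-spin sector, $H$ and $\sum_b(G_b^\dagger G_b+G_bG_b^\dagger)$ are bounded. The sum over $b$ of the last term therefore tends to zero along a minimizing sequence.

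Let $h$ be a two-site operator of norm at most one. Write $h=\sum_{|j|\le2}h_j$, where $h_j$ changes $n_b$ by $j$. Then
$$
[h,G_b]=[h,S_b^-]\chi(\rho_b)+S_b^-\sum_jh_j\chi_j(\rho_b),\qquad\chi_j(\rho)=\chi(\rho)-\chi(\rho+j/\ell).
$$
Assign the size $\ell$ to $S_b^\pm$, the size $1/\ell$ to $\chi_j$, and the size one to $\chi$ and to the two-site operators $h_j$ and $[h,S_b^-]$. Each factor has norm at most $C$ times its size.

The commutator of any of these factors with $S_b^+$ or $\chi$ has norm at most $C/\ell$ times the product of the two sizes. This follows from the spin commutation relations and from the bounds on $\chi'$ and $\chi''$. The Leibniz rule now gives
$$
\big\|[G_b^\dagger,[h,G_b]]\big\|\le C,\qquad\big\|[G_b,G_b^\dagger]\big\|\le C\ell .
$$

Exchanges inside $b$ commute with $G_b$. Only the anisotropy inside $b$ and the bonds leaving $b$ contribute to $[H,G_b]$. Their norms sum to at most $\delta\zeta\ell+3P_\ell\le Cw^{1-\sigma}$.

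For large $w$, both commutators above vanish, on the left and on the right, outside the subspace $\eta/4\le\rho_b\le1-\eta/4$. The expected number of such blocks is at most $C\bar p/\ell\le C$.

Sum Eq. (B7) over $b$, average over offsets, and use $|d_{N+1}|\le E_1$. Far enough along a minimizing sequence,
$$
(d_{N+1}-d_N)\mathcal M\le Cw^{1-\sigma}+CE_1\ell\le Cw^{1-\sigma}.
$$
Together with Eq. (B6), this proves Lemma 2. ∎
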